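# On the structure of zonoids whose polars are zonoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A zonoid whose polar is a zonoid has, whatever its dimension, a section of codimension $k$ within distance $1+k^{-1/2+o(1)}$ of a Euclidean ball. The exponent $1/2$ is best possible. Consequently, the questions of Schneider and Grothendieck, recently answered in the negative, have positive answers up to bounded codimension, and also in the presence of symmetry.

## Introduction

An origin-symmetric convex body $K\subset\mathbb R^n$ is a *zonoid* if it can be approximated by sums of segments. This happens precisely when the norm whose unit ball is the polar $K^\circ$ is that of a subspace of $L_1$. Let $\mathcal Z_n$ denote the class of $n$-dimensional zonoids whose polars are zonoids. Its members are the unit balls of the spaces $X$ such that both $X$ and $X^*$ embed isometrically in $L_1$. All normed spaces in this paper are real.

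By Grothendieck's theorem [3,6], such a space, of finite or infinite dimension, is within Banach–Mazur distance $K_G$ of a Hilbert space, where $K_G$ is Grothendieck's constant. Grothendieck asked whether it must be isometric to a Hilbert space (see [8, §2]). Bolker [1] conjectured that for $n\ge3$ the class $\mathcal Z_n$ consists of ellipsoids. Schneider [11] disproved this by perturbing the ball $B_2^n$, and Lonke [7] found non-smooth counterexamples in dimensions 3 and 4.

Two problems remained: the infinite dimensional one, and Schneider's question whether $\sup_{K\in\mathcal Z_n}d(K,B_2^n)$ tends to 1. Ryabogin and Zvavitch [10] have now answered both in the negative, with bodies whose distance from the ball is about $1.10$ in every dimension.

The examples of [7] and [10] are bodies of revolution, so each has a Euclidean section of codimension one. Our main result is that every member of $\mathcal Z_n$ is approximately of this kind, with a bounded number of axes instead of one. Write $|\cdot|$ for the Euclidean norm, let $C,c$ denote positive absolute constants, and put
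$$\varepsilon_k=k^{-1/2}(\log k)^{5/4},\qquad k\ge2 .$$

**Theorem 1.** *After a linear transformation, the norm $\|\cdot\|$ of any $K\in\mathcal Z_n$ has the following properties.*

*(a) For every $2\le k<n$ there is a subspace $E$ of codimension $k$ such that*
$$(1-C\varepsilon_k)|x|\le\|x\|\le(1+C\varepsilon_k)|x|,\qquad x\in E .$$

*(b) For every $\varepsilon>0$ there is a subspace $H$, of dimension bounded in terms of $\varepsilon$ alone, such that $\|Tx\|\le(1+\varepsilon)\|x\|$ for all $x\in\mathbb R^n$ and all orthogonal maps $T$ which fix $H$ pointwise.*

This is not a consequence of Grothendieck's bound. The space $\ell_2^m\oplus_1\ell_2^m$ embeds in $L_1$ and is at distance $\sqrt2$ from a Hilbert space, yet all its subspaces of codimension less than $m$ contain $\ell_1^2$.

The estimate in (a) is optimal apart from the logarithm.

**Theorem 2.** *For $k\ge2$ and $n\ge Ck$ there is a body in $\mathcal Z_n$ all of whose central sections of codimension $k$ are at distance at least $1+ck^{-1/2}(\log k)^{-5}$ from the Euclidean ball.*

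Symmetry leaves no room for exceptional directions, and Schneider's question then has a positive answer.

**Corollary 1.** *If $n\ge2$ and the linear symmetries of $K\in\mathcal Z_n$ act irreducibly, then $d(K,B_2^n)\le1+C\varepsilon_n$. The exponent $1/2$ cannot be improved, even for bodies with the symmetries of the cube.*

There is a parallel statement for Grothendieck's question.

**Corollary 2.** *Let $X$ be an infinite dimensional Banach space such that $X$ and $X^*$ embed isometrically in $L_1$. Suppose that a net of norm-one projections of finite rank converges pointwise to the identity of $X$, as is the case when $X$ has a monotone basis. Then $X$ has an equivalent Hilbert norm for which (a) holds for every $k\ge2$, with $E$ closed. If $X$ has a 1-symmetric basis, it is isometric to $\ell_2$.*

In §1 we prove a trace inequality, and deduce that a Gaussian coordinate can be added to $X$ and to $X^*$ with almost no damage to their duality. In §2 the negative type inequalities of the two spaces are played against each other, which proves Theorem 1. The examples are constructed in §3. In the final remarks we show that the bound $K_G$ can be replaced by $\frac\pi2(1+n^{-2/3})$.

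## §1. A trace inequality

Throughout, $g$ is a standard normal variable, $G$ is a standard Gaussian vector in $\mathbb R^n$, and $\chi_p$ is the length of a standard Gaussian vector in $\mathbb R^p$. Random objects are independent unless one is defined by means of another. Put $\kappa=\sqrt{\pi/2}$.

Let $K\in\mathcal Z_n$ have norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. We use a variant of the $\ell$-position of [2]. The function
$$T\mapsto \mathbb E\|TG\|+\mathbb E\|(T^{-1})^*G\|_* \tag{1.1}$$
attains its minimum on $GL_n$. Replacing $K$ by a linear image, *we assume in §§1–2 that the minimum is attained at $T=I$.* This assumption is symmetric in $K$ and $K^\circ$. Taking scalar $T$ shows that $\mathbb E\|G\|$ and $\mathbb E\|G\|_*$ have a common value $r$.

Since both bodies are zonoids, there are symmetric random vectors $U,V$ of constant length such that
$$\|x\|=\kappa\,\mathbb E|\langle x,U\rangle|,\qquad \|y\|_*=\kappa\,\mathbb E|\langle y,V\rangle| .$$
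Then $|U|=|V|=r$, and (1.1) equals $\mathbb E|T^*U|+\mathbb E|T^{-1}V|$. Differentiating at $I$ gives
$$\mathbb E\,U\otimes U=\mathbb E\,V\otimes V=:A,\qquad \operatorname{tr}A=r^2 .$$

If $|f|,|h|\le1$, then $\kappa\,\mathbb Ef(U)U\in K^\circ$ and $\kappa\,\mathbb Eh(V)V\in K$. Therefore
$$\mathbb E\,\langle U,V\rangle f(U)h(V)\le 2/\pi . \tag{1.2}$$
Put $\rho=\langle U,V\rangle/r^2$. The first step is in the spirit of the positive semidefinite case of Grothendieck's inequality [3,9].

**Lemma 1.1.** *One has*
$$n-\tfrac12\le r^2\le n,\qquad \|A-I\|_{HS}^2\le\tfrac12,\qquad r^4\,\mathbb E\rho^4\le3 .$$
*Moreover, every orthogonal projection $P$ of rank $j\ge1$ satisfies*
$$\mathbb E(|PU|-\sqrt j)^2+\mathbb E(|PV|-\sqrt j)^2\le3 .$$

*Proof.* Use (1.2) with $f=h=\operatorname{sgn}\langle G,\cdot\rangle$ and average over $G$. For unit vectors $u,v$, Grothendieck's identity states that
$$\mathbb E\operatorname{sgn}\langle G,u\rangle\operatorname{sgn}\langle G,v\rangle=\tfrac2\pi\arcsin\langle u,v\rangle .$$
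Thus $r^2\,\mathbb E\rho\arcsin\rho\le1$. Now $\rho\arcsin\rho\ge\rho^2+\rho^4/6$ and $r^4\,\mathbb E\rho^2=\operatorname{tr}A^2$. Hence $\operatorname{tr}A^2+\frac16r^4\,\mathbb E\rho^4\le r^2$, that is,
$$\|A-I\|_{HS}^2+\tfrac16r^4\,\mathbb E\rho^4\le n-r^2 . \tag{1.3}$$

We have $\|x\|+\|x\|_*\ge2|x|$. We also use the classical bound $(\mathbb E\chi_j)^2\ge j-\frac12$. (The ratio of its two sides tends to 1, and decreases when $j$ is replaced by $j+2$.) These give
$$\mathbb E|PU|+\mathbb E|PV|=\mathbb E\|PG\|+\mathbb E\|PG\|_*\ge2\sqrt{j-\tfrac12}. \tag{1.4}$$
The case $P=I$, together with (1.3), proves the first three assertions.

Since $\mathbb E|PU|^2=\mathbb E|PV|^2=\operatorname{tr}PA$, inequality (1.4) implies $\operatorname{tr}PA\ge j-\frac12$. The same bound for $I-P$ implies $\operatorname{tr}PA\le j+\frac12$. By (1.4) again, the sum in the last assertion is at most $4j+1-4\sqrt{j(j-\frac12)}\le3$. ∎

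In particular $A\le2I$. By the Cauchy–Schwarz inequality and duality,
$$\tfrac12|x|\le\|x\|,\ \|x\|_*\le2|x| . \tag{1.5}$$

For a bounded function $f$, put $M_f=\mathbb Ef(U)(U\otimes U-I)$.

**Lemma 1.2.** *If $|f|\le1$, then*
$$\|M_f\|_{HS}^2\le C\log(en),\qquad \|\mathbb Ef(U)U^{\otimes3}\|_{HS}^2\le Cn\log(en).$$
*The same holds with $V$ in place of $U$.*

*Proof.* First let $f$ be any bounded function. Let $P$ have rank $j$, and put $Y=|PU|-\sqrt j$. By Lemma 1.1,
$$|\operatorname{tr}PM_f|=|\mathbb Ef(U)(2\sqrt j\,Y+Y^2)|\le4\sqrt j\,\|f\|_2+3\|f\|_\infty .$$
So the $j$-th largest eigenvalue of each of $\pm M_f$ is at most $4\|f\|_2/\sqrt j+3\|f\|_\infty/j$. Summing the squares of the positive ones gives
$$\|M_f\|_{HS}^2\le C\big(\|f\|_2^2\log(en)+\|f\|_\infty^2\big). \tag{1.6}$$

Now let $|f|\le1$ and $w(U)=\langle U,G\rangle/r$. For fixed $U$ this is a standard normal variable, and
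$$r^{-2}\|\mathbb Ef(U)U^{\otimes3}\|_{HS}^2=\mathbb E_G\|M_{fw}+(\mathbb E_Ufw)I\|_{HS}^2 .$$
By truncation write $w=w'+w''$, where $|w'|\le\min(|w|,C\sqrt{\log(en)})$ and $\mathbb E_G(w'')^2\le n^{-2}$. Then (1.6) gives $\mathbb E_G\|M_{fw'}\|_{HS}^2\le C\log(en)$. Since $\|U\otimes U-I\|_{HS}\le2n$, we have $\mathbb E_G\|M_{fw''}\|_{HS}^2\le4$. Finally,
$$n\,\mathbb E_G(\mathbb E_Ufw)^2=nr^{-2}|\mathbb Ef(U)U|^2\le4. \qquad∎$$

Extend the two norms to $\mathbb R^n\times\mathbb R$ by
$$N(x,s)=\kappa\,\mathbb E|\langle x,U\rangle+sg|,\qquad N_*(y,t)=\kappa\,\mathbb E|\langle y,V\rangle+tg| .$$
For $a\in\mathbb R^n$ define
$$a^*=\kappa\,\mathbb E\operatorname{sgn}(\langle a,U\rangle+g)\,U,\qquad t_a=\kappa\,\mathbb E\operatorname{sgn}(\langle a,U\rangle+g)\,g=\mathbb Ee^{-\langle a,U\rangle^2/2}.$$
Thus $N(a,1)=\langle a,a^*\rangle+t_a$. Put $\delta=\log(en)/n$. The next proposition is the form of approximate duality between $N$ and $N_*$ that we need.

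**Proposition 1.3.** *For every $a\in\mathbb R^n$, $\;N_*(a^*,t_a)\le1+C\delta$.*

*Proof.* Let
$$f(u,s)=\operatorname{sgn}(\langle a,u\rangle+s),\qquad h(v,s)=\operatorname{sgn}(\langle a^*,v\rangle+t_as).$$
Let $f_l(u),h_l(v)$ be their coefficients in the orthonormal Hermite basis in the variable $s$. Then $\sum f_l^2\le1$ and $\sum h_l^2\le1$. Apply (1.2) to $f(u,\langle u,G\rangle/r)$ and $h(v,\langle v,G\rangle/r)$, and average over $G$. The result is
$$\sum_{l\ge0}r^2\,\mathbb E\,\rho^{\,l+1}f_l(U)h_l(V)\le2/\pi .$$

The $l$-th term equals $r^{-2l}\langle\mathbb Ef_lU^{\otimes(l+1)},\mathbb Eh_lV^{\otimes(l+1)}\rangle$. For $l=1$, split the two matrices into scalar and traceless parts. Their traces are $r^2\mathbb Ef_1$ and $r^2\mathbb Eh_1$, and Lemma 1.2 bounds the traceless parts. So this term is $\mathbb Ef_1\,\mathbb Eh_1+O(\delta)$. The term $l=2$ is $O(\delta)$ by Lemma 1.2. The terms with $l\ge3$ contribute at most $r^2\mathbb E\rho^4\le3/r^2$ in absolute value. Therefore
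$$N_*(a^*,t_a)=\frac\pi2\Big(\langle\mathbb Ef_0U,\mathbb Eh_0V\rangle+\mathbb Ef_1\,\mathbb Eh_1\Big)\le1+C\delta. \qquad∎$$

## §2. Proof of Theorem 1

For a random vector $a$ put
$$\sigma(a)^2=\max_{|y|=1}\mathbb E\langle a,y\rangle^2 .$$
Let $F$ be the distribution function of $g$. For fixed $u$, let $F_u$ be that of $\langle a,u\rangle$, and put
$$\Delta(a)^2=\mathbb E_U\int_{\mathbb R}(F_U(s)-F(s))^2\,ds .$$
The main step shows that if $a$ is spread over many directions, then $\langle a,U\rangle$ is almost normal conditionally on $U$.

**Proposition 2.1.** *Let $a$ be a random vector with $N(a,1)=\sqrt2$. Then $\Delta(a)^2\le C(\sigma(a)+\delta)$. If $a$ is symmetric, then $\Delta(a)^2\le C(\sigma(a)^2+\delta)$.*

*Proof.* Since $\|a\|\le\sqrt2$, we have $|a|\le3$, and Jensen's inequality gives $t_a\ge c$. Put $b=a^*/t_a$ and $q=N_*(b,1)$. Then $|b|\le C$ and $q\ge1$. By Proposition 1.3,
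$$\langle a,b\rangle+1=\sqrt2/t_a\ge\sqrt2\,q-C\delta . \tag{2.1}$$

In $L_2(\mathbb P\times\kappa\,ds)$ consider the functions
$$\xi_x=\mathbf 1_{\{\langle x,U\rangle\le s\}}-F(s),\qquad \zeta_y=\mathbf 1_{\{\langle y,V\rangle\le s\}}-F(s).$$
Polarizing the identity $|\alpha-\beta|=\int(\mathbf 1_{\{\alpha\le s\}}-\mathbf 1_{\{\beta\le s\}})^2ds$ gives
$$2(\xi_x,\xi_{x'})=N(x,1)+N(x',1)-\|x-x'\|-\sqrt2 .$$
This is the usual formula for the energy distance [12]. The same formula holds for $\zeta$, $N_*$ and $\|\cdot\|_*$.

Let $(a',b',q')$ be an independent copy of $(a,b,q)$, and put $w=q+q'-\sqrt2\ge2-\sqrt2$. Then
$$\frac{\|a-a'\|}{\sqrt2}=1-\sqrt2\,(\xi_a,\xi_{a'}),\qquad \frac{\|b-b'\|_*}{w}=1-\frac2w(\zeta_b,\zeta_{b'}). \tag{2.2}$$
The product of these two nonnegative numbers is at least $\langle a-a',b-b'\rangle/(\sqrt2w)$. By (2.1), this is at least $1-\omega$, where
$$\omega=\frac{\langle a,b'\rangle+\langle a',b\rangle+C\delta}{\sqrt2\,w}.$$
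Their sum is therefore at least $2\sqrt{(1-\omega)_+}$, which is at least $2-\omega-\omega^2$ for every real $\omega$. So (2.2) yields
$$\sqrt2\,(\xi_a,\xi_{a'})+\frac2w(\zeta_b,\zeta_{b'})\le\omega+\omega^2 . \tag{2.3}$$

Take expectations in (2.3). The first term gives $\sqrt2\,\kappa\,\Delta(a)^2$. The second gives a nonnegative number, because
$$\mathbb E\frac{(\zeta_b,\zeta_{b'})}w=\int_0^\infty\big\|\mathbb E\,e^{-t(q-1/\sqrt2)}\zeta_b\big\|_{L_2}^2\,dt .$$
On the right, independence and $|b|\le C$ give $\mathbb E\omega^2\le C(\sigma(a)^2+\delta^2)$. This proves the first assertion.

Replacing $a$ by $-a$ replaces $b$ by $-b$ and does not change $q$. For symmetric $a$ it follows that $\mathbb E\omega\le C\delta$, which proves the second assertion. ∎

For a unit vector $v$, let $\lambda(v)$ be the unique positive number such that $N(\lambda(v)v,1)=\sqrt2$. By (1.5), $\frac15\le\lambda(v)\le3$.

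**Proposition 2.2.** *Let $v$ be a random unit vector with $\sigma(v)^2\le1/m$, where $m\ge2$. Then*
$$\mathbb E\big|\|v\|-1\big|\le C\varepsilon_m,\qquad \mathbb E|\lambda(v)-1|\le C\varepsilon_m .$$

*Proof.* Multiplying by a random sign, we may assume that $v$ is symmetric. Note that $m\le n$, so $\delta\le C(\log m)/m$. Put $\lambda=\lambda(v)$ and $a=\lambda v$. For an even Lipschitz function $\varphi$ with $\varphi'\in L_2(\mathbb R)$, let
$$Z=\mathbb E_U\varphi(\langle a,U\rangle)-\mathbb E\varphi(g).$$
Integration by parts gives $|\mathbb EZ|\le\Delta(a)\|\varphi'\|_2$.

Apply this bound to $a$ conditioned on each of the symmetric events $\{Z>0\}$ and $\{Z<0\}$. Conditioning on an event of probability $p>0$ multiplies $\sigma^2$ by at most $1/p$. Since $p\sqrt{\sigma^2/p+\delta}\le\sqrt{\sigma^2+\delta}$, Proposition 2.1 yields
$$\mathbb E|Z|\le C\sqrt{\frac{\log m}m}\,\|\varphi'\|_2 . \tag{2.4}$$

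First take $\varphi(s)=\kappa(\mathbb E|s+g|-|s|)$. Then $Z=1-\|a\|$, so
$$\mathbb E\big|\lambda\|v\|-1\big|\le C\varepsilon_m . \tag{2.5}$$

Next take $\varphi(s)=\min(s^2,2\log m)$. Here $\|\varphi'\|_2\le C(\log m)^{3/4}$ and $\mathbb E\varphi(g)\ge1-2/m$. Thus
$$\lambda^2\langle Av,v\rangle\ge1-2/m-|Z| .$$
By Lemma 1.1,
$$\mathbb E|\langle(A-I)v,v\rangle|\le\|A-I\|_{HS}\,\|\mathbb E\,v\otimes v\|_{HS}\le m^{-1/2}.$$
Together with (2.4), these inequalities give $\mathbb E(1-\lambda)_+\le C\varepsilon_m$. By (2.5), $\mathbb E(\|v\|-1)_+\le C\varepsilon_m$.

The same argument applies to the dual norm. Moreover $1-\|v\|\le\|v\|_*-1$. This proves the first assertion, and the second then follows from (2.5). ∎

**Proof of Theorem 1(a).** Choose $x_1,\dots,x_k$ successively, so that $x_i$ maximizes $\big|\|x\|-1\big|$ among the unit vectors orthogonal to $x_1,\dots,x_{i-1}$. Let $v$ be uniformly distributed on these vectors, and let $E$ be their orthogonal complement. Then $\sigma(v)^2=1/k$. Every unit vector $x\in E$ satisfies
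$$\big|\|x\|-1\big|\le\mathbb E\big|\|v\|-1\big|\le C\varepsilon_k. \qquad∎$$

For part (b) we need one more consequence of Proposition 2.1.

**Lemma 2.3.** *Consider a sequence of bodies as above, of arbitrary dimensions, and for each a random vector $v$. Suppose that the $v$ are uniformly bounded, that $\sigma(v)\to0$, and that $|v|\to\ell$ in probability. Then, uniformly in $x$ and $s$,*
$$\mathbb EN(x+v,s)-N\big(x,\sqrt{s^2+\ell^2}\big)\to0 .$$

*Proof.* The case $\ell=0$ follows from (1.5). If $\ell>0$, the dimensions tend to infinity. Discarding events of vanishing probability, assume that $|v|\ge\ell/2$. Let $a=\lambda(v/|v|)\,v/|v|$. Propositions 2.1 and 2.2 give $\Delta(a)\to0$ and $\mathbb E|v-\ell a|\to0$.

For fixed $U$, the function $t\mapsto\kappa\,\mathbb E_g|\langle x,U\rangle+\ell t+sg|$ is $\kappa\ell$-Lipschitz. Hence, for every $R>0$,
$$\Big|\mathbb EN(x+\ell a,s)-N\big(x,\sqrt{s^2+\ell^2}\big)\Big|\le\kappa\ell\,\mathbb E_U\int|F_U-F|\le C\ell\Big(\sqrt R\,\Delta(a)+\frac1R\Big).$$
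The last step uses the Cauchy–Schwarz inequality on $[-R,R]$ and Chebyshev's inequality outside it. Since $R$ is arbitrary, the lemma follows. ∎

**Proof of Theorem 1(b).** Call a subspace $H$ *good* if every unit vector $z=x+w$, with $x\in H$ and $w\perp H$, satisfies
$$\big|\|z\|-N(x,|w|)\big|\le\varepsilon/4 .$$
By (1.5), a good subspace has the required property.

Suppose that for every $M$ some body has no good subspace of dimension less than $M$. For this body choose unit vectors $z_i=x_i+w_i$, $i\le M$, such that $z_i$ shows that $\operatorname{span}(z_1,\dots,z_{i-1})$ is not good. The $w_i$ are mutually orthogonal.

Given $m$, take $M$ large. By Ramsey's theorem we can retain $m$ indices on which $\|z_i\|-N(x_i,|w_i|)$ has constant sign, and on which each of $|x_i|^2$ and $\langle x_i,x_j\rangle$, $i\ne j$, varies by at most $1/m$. Let $m\to\infty$ along a subsequence such that these two quantities tend to limits $\alpha$ and $\beta$, respectively.

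Let $i$ be uniformly distributed on the retained indices. Put $\bar x=\mathbb Ex_i$ and $y_i=x_i-\bar x$. Uniformly in the indices,
$$|w_i|^2\to1-\alpha,\qquad |y_i|^2\to\alpha-\beta,\qquad \langle y_i,y_j\rangle\to0\quad(i\ne j).$$
Thus $\sigma(y_i)^4\le m^{-2}\sum_{i,j}\langle y_i,y_j\rangle^2\to0$. Also $\sigma(w_i)^2\le1/m$. As $\langle y_i,w_i\rangle=-\langle\bar x,w_i\rangle$, it follows that $|y_i+w_i|^2\to1-\beta$ in probability.

Apply Lemma 2.3 to $y_i+w_i$ with $s=0$, and to $y_i$ with $s=\sqrt{1-\alpha}$. It shows that both $\mathbb E\|z_i\|$ and $\mathbb EN(x_i,|w_i|)$ equal $N(\bar x,\sqrt{1-\beta})+o(1)$. But they differ by at least $\varepsilon/4$, a contradiction. ∎

**Proof of Corollary 1.** Let $S$ be a linear symmetry of $K$, and write $(SS^*)^{1/2}=e^Q$ with $Q$ symmetric. Then $S$ minimizes (1.1). So does $e^Q$, because (1.1) depends only on $TT^*$.

The function $t\mapsto|e^{tQ}u|$ is convex, and is strictly convex unless $Qu=0$. Since the values of $U$ span $\mathbb R^n$, the function (1.1) is strictly convex along $e^{tQ}$ unless $Q=0$. Hence $Q=0$, and $S$ is orthogonal.

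Now let $S$ be distributed according to Haar measure on the symmetry group, and let $|x|=1$. By irreducibility, $v=Sx$ satisfies $\mathbb E\,v\otimes v=I/n$. Proposition 2.2 gives $\big|\|x\|-1\big|\le C\varepsilon_n$, and with (1.5) this bounds the distance. Sharpness is proved in §3. ∎

**Proof of Corollary 2.** Let $P_\alpha$ be the projections. The dual of $P_\alpha X$ is isometric to $P_\alpha^*X^*$, so Theorem 1 applies to $P_\alpha X$. It provides a Euclidean norm $|\cdot|_\alpha$ satisfying (1.5), and orthonormal vectors $x_{\alpha,1},\dots,x_{\alpha,k}$ on whose orthogonal complement $E_\alpha$ the estimate (a) holds.

Taking limits along an ultrafilter which refines the order filter, put
$$|x|=\lim|P_\alpha x|_\alpha,\qquad E=\{x:\ \lim\langle P_\alpha x,x_{\alpha,i}\rangle_\alpha=0,\ i\le k\}.$$
This defines an equivalent Hilbert norm and a closed subspace of codimension at most $k$. For $x\in E$ the distance from $P_\alpha x$ to $E_\alpha$ tends to 0, so (a) holds on $E$.

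It follows that $\|y_j\|-|y_j|\to0$ for every weakly null sequence $(y_j)$. If $X$ has a 1-symmetric basis, the right shift $S$ is an isometry, and $S^jx\to0$ weakly by reflexivity. Hence $\|x\|=\lim_j|S^jx|$, and the parallelogram law holds in $X$. ∎

## §3. The examples

Like Schneider [11], we perturb the ball. The difficulty is to control the generating measure of the polar body independently of the dimension. We first construct a Banach algebra in which this can be done, and then choose a perturbation built from a Riesz product.

Let $w$ be a bounded measurable function on $\mathbb R^n$ with values in $\mathbb C$ or $\mathbb C^n$. Its *heat transform* $\Phi(x)=\mathbb Ew(x+G)$ determines $w$, and extends to an entire function with
$$|\Phi(x+iy)|\le e^{|y|^2/2}\|w\|_\infty .$$
Put $[\Phi]=\|w\|_\infty$, and put $[\Phi]=\infty$ for all other entire functions. By weak-star compactness the set $\{[\Phi]\le1\}$ is closed under pointwise limits, so Minkowski's integral inequality holds for $[\cdot]$.

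Write $\Phi^a(x)=\Phi(ax)$ and $D=\sum x_j\partial_j$. Products of vector-valued functions are taken with the bilinear dot product.

Fix a parameter $L\ge4$. For $0\le s\le1$ let
$$[\Phi]_s=\sup\{[\Phi^{2e^z}]:\ z\in\mathbb C,\ |z|\le s/L\}.$$
For an integer $p\ge1$, define
$$\|f\|_{p,s}=[\Phi]_s\qquad\text{if}\qquad f(x)=\mathbb E\,\Phi(i\chi_px),$$
and let $\|f\|_{p,s}=\infty$ if there is no such $\Phi$ with $[\Phi]_s<\infty$. When the norm is finite, $|\Phi(itx)|\le[\Phi]_0\,e^{t^2|x|^2/8}$. So $f$ is holomorphic in the complex ball $|x|<2$, its Taylor series determines $\Phi$, and
$$|f(x)|\le2^p\|f\|_{p,0}\qquad(|x|\le3/2). \tag{3.1}$$

**Lemma 3.1.** *One has $\|f\cdot h\|_{p+q,s}\le\|f\|_{p,s}\|h\|_{q,s}$. In particular, $\|f\|_{p,s}$ is non-increasing in $p$. If $f$ is scalar and $0\le s<s+\eta\le1$, then*
$$\|Df\|_{p,s}\le\frac L\eta\|f\|_{p,s+\eta},\qquad \|\nabla f\|_{p+1,s}\le\sqrt{\frac{pL}\eta}\,\|f\|_{p,s+\eta}.$$

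*Proof.* Let $\Phi,\Psi$ be the heat transforms of $w,w'$, and let $a,b>0$ satisfy $a^2+b^2=1$. By rotation invariance and Gaussian integration by parts, $\Phi^a\cdot\Psi^b$ and, for scalar $\Phi$, $(\nabla\Phi)^a$ are the heat transforms of
$$u\mapsto\mathbb E\,w(au+bG)\cdot w'(bu-aG),\qquad u\mapsto b^{-1}\mathbb E\,G\,w(au+bG).$$
Using Bessel's inequality for the second function, we obtain
$$[\Phi^a\cdot\Psi^b]\le[\Phi][\Psi],\qquad [(\nabla\Phi)^a]\le[\Phi]/b . \tag{3.2}$$
The first of these is a known estimate for Wick products (cf. [5]).

Now $(\chi_p,\chi_q)=\chi_{p+q}\,(a,b)$, where the random point $(a,b)$ of the circle is independent of $\chi_{p+q}$. If $f,h$ correspond to $\Phi,\Psi$, then $f\cdot h$ corresponds to $\mathbb E\,\Phi^a\cdot\Psi^b$. So (3.2) proves the product estimate.

The function $Df$ corresponds to $D\Phi$, and $(D\Phi)^{2e^z}=\partial_z\Phi^{2e^z}$. Cauchy's formula gives the bound for $Df$.

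Finally, apply the second inequality in (3.2) to $\Phi^{2e^{z+\eta/L}}$, with $a=e^{-\eta/L}$. This gives $[\nabla\Phi]_s\le\sqrt{L/\eta}\,[\Phi]_{s+\eta}$. It remains to note that
$$\nabla f(x)=i\,(\mathbb E\chi_p)\,\mathbb E(\nabla\Phi)(i\chi_{p+1}x),\qquad \mathbb E\chi_p\le\sqrt p. \qquad∎$$

**Lemma 3.2.** *Let $f$ be even, real at real points, and of finite norm $\|f\|_{p,1/2}$. Then there is a real function $w$ such that*
$$f(x)=\kappa\,\mathbb E|\langle x,G\rangle|\,w(G)\quad(x\in S^{n-1}),\qquad \|w\|_\infty\le(6L)^p\|f\|_{p,1/2}.$$

*Proof.* By Lemma 3.1, $f(x)=\mathbb E\Phi(i\chi_{2p-1}x)$ with $[\Phi]_{1/2}\le\|f\|_{p,1/2}$. Let $\Phi_d$ be the homogeneous part of $\Phi$ of degree $d$. Only even $d$ occur. Put
$$m_d(q)=q(q+2)\cdots(q+d-2),\qquad m_0(q)=1 .$$
Then $m_d(q)=\mathbb E\chi_q^d$ for $q\ge1$, and $m_d(q+2)=(1+d/q)m_d(q)$. Hence
$$f=\sum_d i^dm_d(-1)\Psi_d,\qquad\text{where}\quad \Psi=\prod_{q=-1,1,3,\dots,2p-3}\Big(1+\frac Dq\Big)\Phi .$$

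For $j\ge1$, the coefficient of $D^j$ in this product has modulus at most $\binom pj/(j-1)!$. By Cauchy's formula, $[D^j\Phi]_0\le j!\,(2L)^j[\Phi]_{1/2}$. Also $[\Psi]\le[\Psi]_0$ by (3.2). Thus
$$[\Psi]\le p(1+2L)^p[\Phi]_{1/2}\le(6L)^p[\Phi]_{1/2}.$$

Let $w$ have heat transform $\Psi$, and let $H_d$ be the monic Hermite polynomials. For $x\in S^{n-1}$ one has $d!\,\Psi_d(x)=\mathbb Ew(G)H_d(\langle x,G\rangle)$. The Hermite expansion
$$\kappa|t|=\sum_{d\text{ even}}i^dm_d(-1)H_d(t)/d!$$
now gives the representation. Since $f$ is real, $w$ may be replaced by its real part. ∎

Define
$$\|f\|_{\mathcal A}=\inf\sum_{p\ge1}(6L)^p\|f^{(p)}\|_{p,1/2},$$
where the infimum is over all decompositions $f=\sum f^{(p)}$ into even functions which are real at real points. This norm is countably subadditive, and it is submultiplicative by Lemma 3.1. By (3.1) it dominates the supremum over the complex ball of radius $3/2$.

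Lemma 3.2 has the following consequence: *if $\|f\|_{\mathcal A}<1$, then $|x|\,(1+f(x/|x|))$ is the support function of an $n$-dimensional zonoid.* Indeed, this function equals $\kappa\,\mathbb E|\langle x,G\rangle|(1+w(G))$ with $\|w\|_\infty<1$.

**Proposition 3.3.** *There is an absolute constant $c_0>0$ with the following property. If $f$ is even, real at real points, and $\|f\|_{1,1}\le c_0L^{-5}$, then*
$$\|x\|=|x|\sqrt{1+2f(x/|x|)}$$
*is a norm whose unit ball belongs to $\mathcal Z_n$.*

*Proof.* We compute the dual norm from a Hamilton–Jacobi equation, solved by the method of majorants. Write $\tilde f(x)=|x|^2f(x/|x|)$. On the unit sphere,
$$\langle\nabla\tilde f,\nabla\tilde h\rangle=B(f,h):=4fh+\nabla f\cdot\nabla h-Df\,Dh .$$
Define
$$f_1=f,\qquad f_j=-\frac1{2(j-1)}\sum_{a+b=j}B(f_a,f_b)\quad(j\ge2). \tag{3.3}$$

We claim that
$$\|f_j\|_{3j-2,s}\le\gamma_j(1-s)^{-2(j-1)},\qquad 0\le s<1,$$
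where $\gamma_1=\|f\|_{1,1}$ and $j\gamma_j=C_1L^2\sum_{a+b=j}a\gamma_a\,b\gamma_b$, for a suitable absolute constant $C_1$. Suppose this holds for all $a<j$. Use Lemma 3.1 with $\eta=(1-s)/(2a)$, and note that $(1-\frac1{2a})^{-2(a-1)}\le e$. It follows that each of $f_a$, $Df_a$ and $\nabla f_a$ has $(3a-1,s)$-norm at most
$$CLa\gamma_a(1-s)^{-(2a-1)} .$$
The product estimate and (3.3) now give the claim for $j$.

The numbers $j\gamma_j$ obey the Catalan recursion, so $\gamma_j\le(4C_1L^2)^{j-1}\gamma_1^j$. If $c_0$ is small enough, then
$$\|f_j\|_{\mathcal A}\le(CL^5\gamma_1)^j\le8^{-j}.$$
Put $h=\sum f_j$. By the binomial series, $\sqrt{1+2f}-1$ and $\sqrt{1-2h}-1$ have $\mathcal A$-norm less than 1. Therefore $(|x|^2+2\tilde f(x))^{1/2}$ and $(|x|^2-2\tilde h(x))^{1/2}$ are norms, and both are support functions of zonoids.

It remains to show that they are dual. For $0\le t\le1$ put $u_t=\sum t^{j-1}\tilde f_j$. The bounds on the complex ball show that $u$ is $C^1$ and that $\nabla u_t$ is uniformly Lipschitz. By (3.3),
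$$\partial_tu_t=-\tfrac12|\nabla u_t|^2 .$$
Along any $C^1$ path we therefore have $\frac d{dt}u_t(x(t))\le\frac12|\dot x(t)|^2$, with equality along integral curves of $\nabla u_t$. Using straight segments for one inequality, and the integral curve ending at $y$ for the other, we obtain
$$\tilde h(y)=\min_x\big(\tilde f(x)+\tfrac12|x-y|^2\big).$$
This says that $\frac12|y|^2-\tilde h(y)$ is the Legendre transform of $\frac12|x|^2+\tilde f(x)$, as required. ∎

The triangle inequality would allow $m$ coordinates to be perturbed by about $1/m$ each. A Riesz product allows $m^{-1/2}$.

**Lemma 3.4.** *Let $1\le m\le n$ and $L=2\log_2(36m)$. Let $\tau>0$ be a random variable such that $\tau^L$ is standard exponential, and put $\psi(s)=\mathbb Ee^{\tau^2s^2/2}-1$. There is a function $f$ of $x_1,\dots,x_m$, real at real points and invariant under permutations and sign changes of these variables, such that $\|f\|_{1,1}\le C$ and*
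$$f(x)=m^{-1/2}\sum_{j\le m}\psi(x_j)+O(m^{-3/2}),\qquad x\in S^{n-1}.$$
*For $m=1$ one has $f(x)=\psi(x_1)$.*

*Proof.* Let $R$ be the entire function given on $\mathbb R^n$ by
$$R(x)=\operatorname{Im}\prod_{j\le m}\big(1+im^{-1/2}(\cos x_j-1)\big).$$
Put $\Phi=\mathbb ER^\tau$ and $f(x)=\mathbb E\Phi(i\chi_1x)=\mathbb ER(i\tau gx)$.

For real $a$, the function $\cos ax-1$ is the heat transform of the real function $e^{a^2/2}\cos au-1$. The heat transform factors over the coordinates, so
$$[R^a]\le(1+4e^{a^2}/m)^{m/2}.$$
Take $a=2u^{1/L}$. If $u\le2^L$, the right side is bounded by an absolute constant. If $u>2^L=(36m)^2$, it is at most $\exp(3mu^{2/L})$, and
$$3mu^{2/L}\le3m\sqrt u\le u/12 . \tag{3.4}$$

A change of variable for real $z$, followed by analytic continuation, gives
$$\Phi^{2e^z}=e^{-Lz}\int_0^\infty R^{2u^{1/L}}\exp(-e^{-Lz}u)\,du,\qquad |z|\le1/L .$$
In this disc $\operatorname{Re}e^{-Lz}\ge e^{-1}\cos1>1/6$. Hence $\|f\|_{1,1}=[\Phi]_1\le C$.

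Let $S_l(t)$ be the $l$-th elementary symmetric function of the numbers $\cosh tx_j-1$, $j\le m$. Then
$$R(itx)=\sum_{l\text{ odd}}(-1)^{(l-1)/2}m^{-l/2}S_l(t).$$
For $x\in S^{n-1}$, the inequality $\cosh y-1\le\frac12y^2e^{|y|}$ gives
$$0\le S_l(t)\le\frac{t^{2l}}{2^l\,l!}\,e^{|t|\sqrt l}.$$
By the Cauchy–Schwarz inequality, $\mathbb E_gS_l(\tau g)\le(Ce^{2\tau^2})^l$. Splitting at $\tau=2$ and using (3.4), we get $\mathbb ES_l(\tau g)\le C^l$ for $l\le m$. So the terms with $l\ge3$ contribute $O(m^{-3/2})$. Finally, $\mathbb ES_1(\tau g)=\sum_{j\le m}\psi(x_j)$. ∎

**Proof of Theorem 2.** Let $m=C_2k$, where $C_2$ is a large integer to be chosen. Apply Proposition 3.3 to $\theta f$, where $f$ comes from Lemma 3.4 and $\theta=cL^{-5}$. We obtain $K\in\mathcal Z_n$ with
$$\|x\|^2=|x|^2+2\theta m^{-1/2}\big(u(x)+O(|x|^2/m)\big),\qquad u(x)=|x|^2\sum_{j\le m}\psi(x_j/|x|).$$
Since $|\psi'(s)|\le C|s|$ on $[-1,1]$, the function $u$ is $C$-Lipschitz on $2B_2^n$. For distinct $i,j\le m$,
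$$2u(e_i)+2u(e_j)-u(e_i+e_j)-u(e_i-e_j)=4\,\mathbb E(e^{\tau^2/4}-1)^2\ge c .$$

If $E$ has codimension $k$, then $\sum_{j\le m}\operatorname{dist}(e_j,E)^2\le k$. So two of $e_1,\dots,e_m$ lie within $\sqrt{2/C_2}$ of $E$. Let $x,y$ be their projections on $E$. When $C_2$ is large enough,
$$2\|x\|^2+2\|y\|^2-\|x+y\|^2-\|x-y\|^2\ge c\,\theta m^{-1/2}.$$
On the other hand, if $d$ is the distance of $K\cap E$ from the ball, then
$$2\|x\|^2+2\|y\|^2\le d^2\big(\|x+y\|^2+\|x-y\|^2\big).$$
Hence $d\ge1+c\,\theta m^{-1/2}\ge1+ck^{-1/2}(\log k)^{-5}$. ∎

For large $n$, the choice $m=n$ gives a body with the symmetries of the cube whose distance from the ball is at least $1+cn^{-1/2}(\log n)^{-5}$. This completes the proof of Corollary 1.

## Remarks

**1.** The trace inequality also improves Grothendieck's bound in high dimensions. *For $n\ge2$ and $K\in\mathcal Z_n$,*
$$d(K,B_2^n)\le\tfrac\pi2\,(1+n^{-2/3}).$$
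For comparison, $K_G>1.67$ (see [8]).

Let $\beta$ be the supremum of $\mathbb E\langle U,V\rangle\langle a(U),b(V)\rangle$ over maps $a,b$ into the unit ball of $\ell_2$. Put $\tau=n^{-1/3}$ and $t=\sinh\tau<1$. Krivine's tensor power construction [4] provides unit vectors $a'(U),b'(V)$ with $t\langle a',b'\rangle=\sin(\tau\langle a,b\rangle)$. Apply (1.2) and Grothendieck's identity to the unit vectors $(\sqrt t\,a',\sqrt{1-t}\,U/r)$ and $(\sqrt t\,b',\sqrt{1-t}\,V/r)$. Since $\arcsin'\ge1$ and $\langle U,V\rangle$ has the sign of $\rho$,
$$1\ge\mathbb E\langle U,V\rangle\arcsin\big(\sin(\tau\langle a,b\rangle)+(1-t)\rho\big)\ge\tau\,\mathbb E\langle U,V\rangle\langle a,b\rangle+(1-t)r^2\mathbb E\rho^2 .$$
Here $r^2\mathbb E\rho^2\ge r^2/n\ge1-\frac1{2n}$. So $\beta\le(t+\frac1{2n})/\tau\le1+n^{-2/3}$.

It remains to see that $d(K,B_2^n)\le\frac\pi2\beta$. By the criterion of [6], it suffices to prove $(\sum\|x_i\|^2)^{1/2}\le\frac\pi2\beta$ whenever $\sum x_i\otimes x_i\le\sum z_j\otimes z_j$ and $\sum\|z_j\|^2=1$. Write $z_j=\kappa\,\mathbb Eb_j(V)V$ with $|b_j|\le\|z_j\|$, and let $a(U)$ be a unit vector proportional to $(\langle z_j,U\rangle)_j$, with nonnegative factor. Then
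$$\Big(\sum\|x_i\|^2\Big)^{1/2}\le\kappa\,\mathbb E\Big(\sum\langle z_j,U\rangle^2\Big)^{1/2}=\frac\pi2\,\mathbb E\langle U,V\rangle\langle a,b\rangle\le\frac\pi2\beta .$$

**2.** By Lemma 1.1, the averages of both norms over the sphere are at most $(1-\frac1{2n})^{-1/2}$. Polar coordinates and Jensen's inequality give
$$\operatorname{vol}(K)\operatorname{vol}(K^\circ)\ge\tfrac12\operatorname{vol}(B_2^n)^2 .$$
Thus on $\mathcal Z_n$ the Blaschke–Santaló inequality is an equality up to a factor 2.

**3.** The error term in Corollary 2 cannot be removed, even on subspaces of infinite codimension. Take $\psi$ from Lemma 3.4 with $m=1$. For small $\theta>0$, renorm $\ell_2$ by the formula of Proposition 3.3 with
$$f(x)=\theta\sum_j2^{-j}\psi(x_j).$$
The unit vectors form a 1-unconditional basis of the resulting space $X$, and the unit balls of its initial coordinate subspaces belong to the classes $\mathcal Z_n$. By the usual ultraproduct argument, $X$ and $X^*$ embed isometrically in $L_1$.

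Suppose that an infinite dimensional subspace of $X$ were Hilbertian. Choose in it a sequence $x,w_1,w_2,\dots$ which is orthonormal in $\ell_2$. Letting $j\to\infty$ in $\|tx+\sqrt{1-t^2}\,w_j\|^2$ gives $f(tx)=t^2f(x)$ for $|t|\le1$. This is impossible, since the coefficient of $s^4$ in $\psi$ is positive. So, unlike the space of [10], $X$ contains no isometric copy of $\ell_2$.

**4.** The proof of Lemma 1.1 takes a trace over the whole space. This is the only reason for assuming the existence of norm-one projections in Corollary 2, and we do not know whether the assumption can be dropped. We also do not know whether the logarithms in Theorems 1 and 2 are needed.
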